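\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\act}{\curvearrowright}
\newcommand{\vf}{\varphi}

\title[Amenable Radicals of Stabilizers]{Amenable Radicals of Stabilizers in Simple Crossed Products: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartman and Kalantar proved that if a countable group $G$ acts on a compact space $X$ and the reduced crossed product $G\ltimes_rC(X)$ is simple, then some point stabilizer has trivial amenable radical. We give a short, self-contained proof, which uses one quasi-regular representation and the Baire category theorem. It requires no stationary states, no boundary theory, and no previously known criterion for simplicity. The conclusion is obtained for a comeager set of points, and it persists for non-minimal actions with the ideal intersection property.
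\end{abstract}

\maketitle

Much of the ideal structure of a reduced crossed product is governed by the fixed points of the underlying action. This note is about one instance of that principle: the restrictions that simplicity of $G\ltimes_rC(X)$ places on the stabilizers $G_x$, for a countable group $G$ acting on a non-empty compact Hausdorff space $X$.

A minimal, topologically free action has a simple reduced crossed product by a theorem of Elliott~\cite{Ell}. When $G$ is amenable both conditions are also necessary, as shown by Kawamura--Tomiyama~\cite{KT} and Archbold--Spielberg~\cite{AS}. For other groups the stabilizers may be large, since $G$ can be $C^*$-simple~\cite{Pow} and $X$ a single point. Extending a result of~\cite{BKKO}, Ozawa~\cite{Oz} proved that for a minimal action one $C^*$-simple stabilizer is enough for simplicity, and he raised the converse:
\begin{center}
\textit{If $G\ltimes_rC(X)$ is simple, must some $G_x$ be $C^*$-simple?}
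\end{center}

Hartman and Kalantar~\cite{HK} showed that some $G_x$ must have trivial amenable radical. This is in general weaker than $C^*$-simplicity~\cite{LB}, but it settles the question for many groups. Their proof integrates a Borel family of states against a generalized stationary measure, and its main input is the description of simplicity by stationary states due to Amrutam and Ursu~\cite{AU}.

Bray and Kennedy~\cite{BK}, and independently Boldrini (see~\cite{Bol}), then answered the question for all countable groups: a generic stabilizer is $C^*$-simple. This gives a second proof of the Hartman--Kalantar theorem. The argument of~\cite{BK} combines Baire category with Kennedy's criterion for $C^*$-simplicity~\cite{Ken}, the maximality of the Furstenberg URS~\cite{LBMB}, and Kawabe's criterion for simplicity of crossed products~\cite{Kaw}. The argument of~\cite{Bol} uses a groupoid version of the last criterion. Thus each of these proofs depends on a characterization of simplicity that comes from boundary theory.

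Our purpose is to show that the Hartman--Kalantar theorem needs no such input. We prove it in the following form, where $R_a(H)$ denotes the amenable radical of a group $H$, its largest amenable normal subgroup.

\begin{theo}\label{main}
Suppose that a countable group $G$ acts by homeomorphisms on a compact Hausdorff space $X$, and that $G\ltimes_rC(X)$ is simple. Then for every $g\in G\setminus\{e\}$ the set
\[
X_g=\{x\in X : g\in R_a(G_x)\}
\]
is nowhere dense. Hence $R_a(G_x)=\{e\}$ for a comeager set of points $x\in X$, and in particular for at least one point.
\end{theo}

The idea is to work with one group element on one open set. If $X_g$ is dense in an open set $U$, and $\vf\in C(X)$ vanishes outside $U$, then $(1-\lambda_g)\vf$ lies in the kernel of an explicit representation. By contrast, the proofs in~\cite{BK,Bol} use minimality to pass from an open set to the whole space. This leaves them with a confined amenable subgroup, and a general criterion is then needed to produce an ideal.

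The ingredients of our argument have precedents. Testing simplicity on $(1-\lambda_g)\vf$ is the classical way of deducing topological freeness from an amenability assumption; see~\cite{AS} and, for amenable open stabilizers, \cite[Theorem~14]{Oz}. The use of the radical as an equivariant choice of amenable subgroup is taken from~\cite{HK}, and Step~1 below is a variant of the observation there that the condition $g\in R_a(H)$ is Chabauty closed in $H$. Baire category was brought to this problem in~\cite{BK,Bol}. Our contribution is to apply the classical test to the \emph{radicals of the open stabilizers}, which are amenable with no assumption on the action. The comeager conclusion is already a consequence of~\cite{BK}, whose stronger theorem we do not reprove.

As in~\cite{HK}, Theorem~\ref{main} answers Ozawa's question for two large classes of groups.

\begin{coro}\label{cor}
Let $G\act X$ be a minimal action of a countable group on a compact Hausdorff space. Assume that $G$ is linear, or that $G$ has only countably many amenable subgroups. Then simplicity of $G\ltimes_rC(X)$ is equivalent to the existence of a $C^*$-simple point stabilizer.
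\end{coro}

We now set up the notation for the proofs. The \emph{open stabilizer} $G_x^o\le G_x$ consists of the elements that act as the identity on some neighborhood of $x$. The algebraic crossed product is spanned by the products $\lambda_g\vf$, with $g\in G$ and $\vf\in C(X)$, where $\lambda_g\vf\lambda_g^{-1}=\vf\circ g^{-1}$. For $x\in X$ and a subgroup $N\le G_x$, it has a unital $*$-representation $\pi_{x,N}$ on $\ell^2(G/N)$ given by
\[
\pi_{x,N}(\lambda_g\vf)\,\delta_{tN}=\vf(tx)\,\delta_{gtN}\qquad (t\in G).
\]
By definition, $G\ltimes_rC(X)$ is the completion of the algebraic crossed product in the norm $\|a\|=\sup_{x\in X}\|\pi_{x,\{e\}}(a)\|$. The following fact is standard; we include its proof for completeness.

\begin{lem*}
If $N\le G_x$ is amenable, then $\pi_{x,N}$ extends to $G\ltimes_rC(X)$.
\end{lem*}

\begin{proof}
Choose a left F{\o}lner sequence $(F_n)$ in $N$ and a set $T$ of representatives for $G/N$. Define isometries $W_n\colon\ell^2(G/N)\to\ell^2(G)$ by $W_n\delta_{tN}=|F_n|^{-1/2}1_{tF_n}$ for $t\in T$. For $s,t\in T$,
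\[
\big\langle \pi_{x,\{e\}}(\lambda_g\vf)W_n\delta_{tN},W_n\delta_{sN}\big\rangle
=\vf(tx)\,\frac{|s^{-1}gtF_n\cap F_n|}{|F_n|},
\]
which tends to $\vf(tx)1_N(s^{-1}gt)=\langle\pi_{x,N}(\lambda_g\vf)\delta_{tN},\delta_{sN}\rangle$. So for every $a$ in the algebraic crossed product, $\pi_{x,N}(a)$ is the weak limit of the operators $W_n^*\pi_{x,\{e\}}(a)W_n$. Therefore $\|\pi_{x,N}(a)\|\le\|a\|$.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{main}.}~
For $x\in X$ put $N_x=R_a(G_x^o)$. This is an amenable subgroup of $G_x$, and $N_{tx}=tN_xt^{-1}$ for all $t\in G$. Let $g\in G$, and suppose that the closure of $X_g$ contains a non-empty open set $U$. We show that $g=e$.

\smallskip
\noindent
\emph{Step 1: $g\in N_y$ for every $y\in U$.}
Since $g$ fixes every point of $X_g$, it fixes every point of $U$, so $g\in G_y^o$. Let $F\subset G_y^o$ be finite. Some neighborhood of $y$ is fixed pointwise by all elements of $F$, and this neighborhood contains a point $z\in X_g$. Then $F\subset G_z$ and $g\in R_a(G_z)$, so the group $\langle hgh^{-1}:h\in F\rangle$ is contained in $R_a(G_z)$ and is therefore amenable. The normal closure of $g$ in $G_y^o$ is the directed union of these groups, so it is amenable too. Thus $g\in N_y$.

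\smallskip
\noindent
\emph{Step 2: $g=e$.}
Choose a non-zero $\vf\in C(X)$ that vanishes outside $U$, and any $x\in X$. For every $t\in G$,
\begin{equation}\label{eq:kernel}
\pi_{x,N_x}(\vf-\lambda_g\vf)\,\delta_{tN_x}=\vf(tx)\,(\delta_{tN_x}-\delta_{gtN_x})=0 .
\end{equation}
Indeed, if $tx\notin U$ then $\vf(tx)=0$, while if $tx\in U$ then $g\in N_{tx}=tN_xt^{-1}$ by Step~1, so that $gtN_x=tN_x$. By the Lemma, $\pi_{x,N_x}$ is a unital representation of the simple algebra $G\ltimes_rC(X)$, so it is faithful. Hence $\vf=\lambda_g\vf$, and since $\vf\ne0$ this forces $g=e$.

\smallskip
Thus $X_g$ is nowhere dense for $g\neq e$. The points with $R_a(G_x)\ne\{e\}$ form the countable union $\bigcup_{g\ne e}X_g$, which is therefore meager. Its complement is non-empty by the Baire category theorem for compact Hausdorff spaces.
\qed

\begin{rem}
Theorem~\ref{main} remains true if simplicity is weakened to the \emph{ideal intersection property}: every non-zero closed ideal of $G\ltimes_rC(X)$ contains a non-zero element of $C(X)$. The action then need not be minimal. To see this, let $J=\bigcap_{x\in X}\ker\pi_{x,N_x}$. Since $\pi_{x,N_x}(\psi)\delta_{N_x}=\psi(x)\delta_{N_x}$ for $\psi\in C(X)$, we have $J\cap C(X)=\{0\}$, and so $J=\{0\}$. As~\eqref{eq:kernel} holds for every $x$, we again get $\vf=\lambda_g\vf$. Simplicity was not used anywhere else.
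\end{rem}

\noindent
{\it Proof of Corollary~\ref{cor}.}~
A minimal action with a $C^*$-simple stabilizer has a simple reduced crossed product by~\cite[Theorem~14]{Oz}. Conversely, if the crossed product is simple, Theorem~\ref{main} provides a stabilizer with trivial amenable radical. Either hypothesis on $G$ passes to this subgroup, and by~\cite{BKKO} a group that satisfies either hypothesis and has trivial amenable radical is $C^*$-simple.
\qed

\subsection*{Subgroups of $C^*$-simple groups}
A \emph{uniformly recurrent subgroup} (URS) of $G$ is a minimal non-empty closed conjugation-invariant subset of the compact space of subgroups of $G$, topologized as a subset of $\{0,1\}^G$; see~\cite{GW}. The second theorem of~\cite{HK} concerns URSs of $C^*$-simple groups, and is proved there by a separate stationarity argument. It too has been strengthened in~\cite{BK}. We note that it follows quickly from Theorem~\ref{main}.

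\begin{theo}\label{urs}
If $Z$ is a URS of a countable $C^*$-simple group $G$, then the set $Y=\{H\in Z: R_a(H)=\{e\}\}$ is comeager in $Z$. In particular $Y$ is dense, and it is uncountable when $Z$ is infinite.
\end{theo}

\begin{proof}
Every minimal action of a $C^*$-simple group on a compact space has a simple reduced crossed product~\cite[Theorem~7.1]{BKKO}, so Theorem~\ref{main} applies to $G\act Z$. The stabilizer $G_H$ of a point $H\in Z$ is the normalizer of $H$. Being characteristic in $H$, the amenable group $R_a(H)$ is normal in $G_H$, whence $R_a(H)\le R_a(G_H)$. It follows that $Y$ is comeager. If $Z$ is infinite, then by minimality and compactness it has no isolated points. Its countable subsets are then meager, so $Y$ is uncountable.
\end{proof}

\begin{rem}
The proofs in~\cite{HK} also show that the radical is trivial almost everywhere with respect to certain stationary measures. That information is not part of the statements of the two theorems, and our argument does not provide it.
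\end{rem}

\end{document}
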